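# Optimal Coordination Mechanisms for Weighted Completion Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to construct a best possible local scheduling policy for selfish jobs on unrelated machines, up to any desired accuracy. The objective is $\sum w_jC_j^d$ for a fixed integer $d\ge1$, so $d=1$ is the problem $R||\sum w_jC_j$. Let $\rho^*$ be the infimum of the coordination ratio over all randomized strongly local policies that are anonymous and scale-invariant. For every $\varepsilon>0$, a finite linear program determines $\rho^*$ within $\varepsilon$ and yields a policy with ratio at most $\rho^*+\varepsilon$. The policy runs in near-linear time, and its guarantee holds for coarse correlated equilibria of general congestion games. No policy in the class beats $\rho^*$, even for pure equilibria in which each job has at most two machines. The same results hold for policies that may only sequence jobs and never delay them.

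For $d=1$ we also prove $49/30\le\rho^*<2.052$, where the previous upper bound was $32/15$. For uniform Smith ratios we lower the known bound of $2$ to $26/15$. Finally, we show that Smith's Rule has price of anarchy exactly $4$ on related machines, which answers an open question.

## 1 Introduction

When jobs choose their own machines, the quality of the resulting equilibria depends on how each machine orders the jobs it receives. A coordination mechanism [CKN04] fixes this rule in advance, using only information available at the machine. Its coordination ratio is the worst-case ratio between the cost of an equilibrium and the cost of an optimal schedule. The basic design question is which rule makes this ratio smallest.

For $R||\sum w_jC_j$, Cole, Correa, Gkatzelis, Mirrokni and Olver [CCG+11] analyzed three rules. They proved ratios of $4$ for *Smith's Rule*, $(3+\sqrt5)/2$ for *Proportional Sharing*, and at most $32/15$ for the randomized policy *Rand*. They also gave a lower bound of $5/3$ for *Rand*.

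Kashaev [Kas25] derived the three upper bounds from one semidefinite dual and extended them to congestion games. For uniform Smith ratios, the same paper improved the last bound to $2$. It asked whether objectives of higher degree can be treated, and whether the bound of $4$ can be lowered on related machines.

These results analyze particular policies. They do not say how well the best policy performs or how to find it. For unweighted congestion games with taxes, the corresponding design problem is solved by linear programming [PCFM21], because a resource is described by its number of users. Here a machine may hold any number of jobs, with weights and processing times on unboundedly many scales. In this paper we show that a finite program nevertheless suffices.

### Our contributions

Our main result, Theorem 4, is an approximation scheme for the design problem itself. Given $d$ and $\varepsilon$, it computes the optimal coordination ratio $\rho^*$ within $\varepsilon$. It also outputs a single policy with ratio at most $\rho^*+\varepsilon$ for all instance sizes. The competing policies may randomize, preempt and idle. They are required to ignore the names of the jobs and the units of time and weight, as the three rules above do when ties are broken at random. The result also holds within the class of *sequencing* policies, which only choose a random order.

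We do not obtain a closed form for $\rho^*$, and the program is far too large to solve in practice. For $d=1$ we therefore prove explicit bounds as well.

| Setting | Previous upper bound | This paper |
|---|---|---|
| All policies | $32/15\approx2.133$ | $49/30\le\rho^*\le 441/215<2.052$ |
| Sequencing policies | $32/15$ | $\rho^*\ge(1+\sqrt{33})/4\approx1.686$ |
| Sequencing, uniform Smith ratios | $2$ | between $5/3$ and $26/15\approx 1.733$ |

Lastly, Theorem 12 shows that the pure price of anarchy of Smith's Rule for $Q||\sum w_jC_j$ is exactly $4$. This settles the weighted half of the question on related machines in [Kas25].

### Further related work

Further mechanisms for weighted completion time appear in [ACH14, CGV17], and norms of completion times are studied in [CDT12, BIKM14]. The lower bound of $4$ for Smith's Rule was known when jobs are restricted to subsets of the machines [CQ12]. For unweighted jobs on related machines, see [HU19, BRS24].

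Smoothness is due to Roughgarden [Rou15]. Its tightness for various weighted and singleton congestion games was shown in [CFK+11, BGR14, BV22], and our Theorem 1 adapts these results to scheduling policies. Optimizing a local rule inside the smoothness inequalities follows [CPM19, PCFM21].

Approximating an optimal worst-case ratio by an algorithm was proposed for online scheduling in [GMMW13]. We also use the shifting technique of [HM85] and the separation of jobs by Smith ratio of [SW00]. The new difficulty is that the rounding must be stable: it must barely change when one job joins a machine, although the machine cannot know which job that will be.

## 2 Preliminaries

**Congestion model.** Each player $j$ has a weight $w_j>0$, a collection of allowed subsets of resources, and a processing time $p_{ej}>0$ on each resource $e$. Her cost is the sum of $w_j\mathbb E[C_{ej}^d]$ over the resources she uses, where $C_{ej}$ is her completion time on $e$. The social cost is the sum of the players' costs. In a *scheduling game*, every strategy is a single resource, called a machine.

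On a fixed resource, a job has *type* $(p_j,w_j)$ and Smith ratio $\delta_j=p_j/w_j$. For a set $S$ of jobs, $w(S)$ and $p(S)$ denote total weight and total processing time. We write $\mathrm{opt}(S)$ for the minimum of $\sum_{j\in S}w_jC_j^d$ over all orders. This function is monotone, and it is superadditive on disjoint sets. If all ratios are at least $1$, then

$$\mathrm{opt}(S)\ge\int_0^{w(S)}y^d\,dy=\frac{w(S)^{d+1}}{d+1}.\tag{1}$$

**Policies.** Given $S$, a policy processes the jobs without gaps in a random order, giving completion times $C_j$. It may add *surcharges* $s_j(S)\ge0$ by holding job $j$ until time $(C_j^d+s_j)^{1/d}$. The costs are

$$c_j(S)=w_j\big(\mathbb E[C_j^d]+s_j(S)\big),\qquad c(S)=\sum_{j\in S}c_j(S).$$

This covers all randomized schedules with preemption and idle time. Indeed, running the jobs without gaps in their order of completion makes no job finish later. Surcharges count towards the social cost. A *sequencing* policy has no surcharges.

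All resources use the same policy, and we require two properties.

- *Anonymity:* $c_j(S)$ depends only on the type of $j$ and the multiset of types in $S$.
- *Scale invariance:* multiplying all weights by $a$ and all processing times by $b$ multiplies every cost by $ab^d$.

**Coordination ratio.** Let $\mathrm{OPT}$ be the minimum of $\sum_e\mathrm{opt}(S_e)$ over all assignments, where $S_e$ is the set of users of $e$. A coarse correlated equilibrium is a distribution over assignments under which no player gains in expectation by switching to a fixed strategy. This includes mixed Nash equilibria, which always exist. The coordination ratio is the supremum of equilibrium cost divided by $\mathrm{OPT}$.

**Smoothness.** For finite sets of jobs $A$ and $B$, possibly overlapping, put

$$\mathrm{dev}(A,B)=\sum_{j\in B}c_j(A\cup\{j\}).$$

A policy is *$(\lambda,\mu)$-smooth*, where $0\le\mu<1$, if for all $A$ and $B$

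$$\mathrm{dev}(A,B)\le\lambda\,\mathrm{opt}(B)+\mu\,c(A).\tag{2}$$

Taking $A=\emptyset$ gives $\lambda\ge1$. Taking $B=A$ gives $c(A)\le\frac{\lambda}{1-\mu}\mathrm{opt}(A)$.

Constants hidden by $O(\cdot)$ depend only on $d$ and are computable, unless stated otherwise.

**Outline of the paper.** Section 3 shows that (2) characterizes the coordination ratio. Section 4 proves the main theorem. Section 5 gives the explicit bounds, and Section 6 treats related machines.

## 3 Smoothness determines the coordination ratio

**Theorem 1.** *(a) Under a $(\lambda,\mu)$-smooth policy, every coarse correlated equilibrium of every congestion game costs at most $\frac\lambda{1-\mu}\mathrm{OPT}$.*

*(b) Suppose that, under some policy, every pure equilibrium of every scheduling game with at most two machines per job costs at most $\rho\,\mathrm{OPT}$. Then the policy is $(\lambda,\mu)$-smooth for some pair with $\lambda/(1-\mu)=\rho$.*

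*Proof.* (a) Let $A_e$ and $B_e$ be the users of $e$ in the equilibrium and in an optimum. Let each player deviate to her optimal strategy. Summing the equilibrium conditions gives $\mathbb E\sum_ec(A_e)\le\mathbb E\sum_e\mathrm{dev}(A_e,B_e)$. Now apply (2).

(b) For a pair $P=(A,B)$, let $\alpha(P)=\mathrm{dev}(A,B)-c(A)$ and $\beta(P)=c(A)-\rho\,\mathrm{opt}(B)$. We seek $\theta$ with $\theta\alpha(P)+\beta(P)\le0$ for all $P$. The pairs $(\{j\},\emptyset)$ and $(\emptyset,\{j\})$ force $1\le\theta\le\rho$. Given such a $\theta$, the values $\lambda=\rho/\theta$ and $\mu=1-1/\theta$ prove the claim.

Suppose there is no such $\theta$. By compactness and Farkas' lemma, there are finitely many pairs $P_i=(A_i,B_i)$ and numbers $m_i>0$ with

$$\sum_im_i\alpha(P_i)=0,\qquad\sum_im_i\beta(P_i)>0.\tag{3}$$

We build a game from scaled copies of these pairs.

Call $k\in A_i\setminus B_i$ a *current position*, with label $(w_k,c_k(A_i))$. Call $j\in B_i\setminus A_i$ an *alternative position*, with label $(w_j,c_j(A_i\cup\{j\}))$. Jobs in $A_i\cap B_i$ contribute nothing to $\alpha(P_i)$. So by (3), the $m_i$-weighted sum of the second coordinates has the same value $\chi$ for both kinds of position.

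The labels generate a subgroup of the multiplicative group $\mathbb R_{>0}^2$. It is finitely generated and torsion-free, so it is isomorphic to some $\mathbb Z^r$. Let $F$ be a large box in this group, and let $N$ be a large integer. For every $(a,b)\in F$ and every $i$, create $\lfloor Nm_i/b\rfloor$ machines, each carrying a copy of $P_i$. In these copies, multiply weights by $a$ and processing times by $(b/a)^{1/d}$. Costs are then multiplied by $b$, and labels by $(a,b)$.

Call $y=(w,x)$ *interior* if $y/\ell\in F$ for every original label $\ell$. A position with original label $\ell=(w',x')$ in $P_i$ then occurs $\lfloor Nm_ix'/x\rfloor$ times with label $y$. Hence there are $N\chi/x$ positions of each kind with label $y$, up to an error bounded independently of $N$.

Take two disjoint copies of the whole construction. Match as many current positions as possible to alternative positions with the same label in the other copy. An unmatched current position comes either from rounding or from a point near the boundary of $F$. Thus the total cost of these positions is $o(N|F|)$, when first $N$ and then $F$ grows.

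The jobs of the game are as follows.

- A matched current position is a job that may use its own machine or its partner's machine. Its processing times are those of the two positions.
- An unmatched current position is a job that may use its own machine or a private one. The private processing time is chosen so that both give it the same cost.
- A member of a copy of $A_i\cap B_i$ is a job with only one machine.

If all jobs stay in their current positions, every deviation leaves the cost unchanged. This is therefore a pure equilibrium, and its cost is $2N|F|\big(\sum_im_ic(A_i)-o(1)\big)$. If all jobs with two machines move, each original machine receives a subset of its copy of $B_i$. Hence $\mathrm{OPT}\le2N|F|\big(\sum_im_i\mathrm{opt}(B_i)+o(1)\big)$. By (3), the ratio exceeds $\rho$, a contradiction. ∎

We also need to control the interaction between jobs with different Smith ratios. Define

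$$W_S(t)=\sum_{j\in S:\,\delta_j\ge t}w_j,\qquad X_S(t)=\int_0^tW_S=\sum_{j\in S}w_j\min\{\delta_j,t\}.$$

**Lemma 2.** *For all $A$ and $B$,*

$$I(A,B):=\int_0^\infty W_B(t)X_A(t)^d\,\frac{dt}t\le O(1)\,\mathrm{opt}(B)^{\frac1{d+1}}\,\mathrm{opt}(A)^{\frac d{d+1}}.$$

*Proof.* Let $H(S)=\int_0^\infty W_S(t)^{d+1}t^{d-1}dt$. Hardy's inequality [HLP52, Theorem 330] gives $\int_0^\infty X_A^{d+1}t^{-2}dt\le(d+1)^{d+1}H(A)$. By Hölder's inequality,

$$I(A,B)\le(d+1)^dH(B)^{\frac1{d+1}}H(A)^{\frac d{d+1}}.$$

It remains to show $H(S)=O(\mathrm{opt}(S))$. For $0<y\le w(S)$, let $T(y)=\max\{t:W_S(t)\ge y\}$. The jobs of ratio at least $T(y)$ have total weight at least $y$. So any schedule needs time at least $yT(y)/2$ to bring the unfinished weight down to $y/2$. The cost of a schedule is the integral, over $y'$, of the $d$-th power of the time at which the unfinished weight drops to $y'$. Therefore

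$$\mathrm{opt}(S)\ge2^{-d-1}\int_0^{w(S)}y^dT(y)^d\,dy=2^{-d-1}\tfrac d{d+1}H(S).\qquad∎$$

**Corollary 3.** *Smith's Rule with random tie-breaking has coordination ratio at most a computable constant $\bar\rho=\bar\rho(d)$.*

*Proof.* Under this rule, $c_j(A\cup\{j\})\le2^{d-1}w_j\big(p_j^d+X_A(\delta_j)^d\big)$. Since $tW_A(t)\le X_A(t)$,

$$\sum_{j\in B}w_jX_A(\delta_j)^d=d\int_0^\infty W_BW_AX_A^{d-1}\le d\,I(A,B).$$

Lemma 2 and Young's inequality now show that the rule is $(O(1),1/2)$-smooth. ∎

## 4 An optimal policy from a finite linear program

Let $\mathcal P$ be either the class of all policies or the class of sequencing policies. Let $\rho^*$ be the infimum of the coordination ratio over $\mathcal P$. By Theorem 1, this number is the same for pure and coarse correlated equilibria. It is also the same for scheduling and congestion games.

**Theorem 4.** *There is an algorithm that, given $d$ and $\varepsilon>0$, outputs a number within $\varepsilon$ of $\rho^*$ and a policy in $\mathcal P$ with coordination ratio at most $\rho^*+\varepsilon$. For fixed $d$ and $\varepsilon$, the policy schedules $n$ jobs using $O(n\log n)$ operations on real numbers and uniform random samples.*

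### 4.1 High-level view of the approach

Restricting (2) to finitely many sets of jobs gives a linear program. Every policy is feasible for it, so it bounds $\rho^*$ from below. The task is to extend a solution of the program to all sets of jobs.

The natural plan is to round $S$ to a set $\hat S$ covered by the program and to imitate the schedule of $\hat S$. However, (2) compares $A$ with all the sets $A\cup\{j\}$, and the solution of the program need not be continuous or monotone. We use three randomizations to make the rounding stable.

1. A random number of dummy jobs hides the arrival of a small job.
2. A randomly shifted unit of weight rarely changes when a job of moderate weight arrives.
3. Randomly shifted blocks of Smith ratios interact only weakly, by Lemma 2.

### 4.2 The linear program

It suffices to achieve error $O(\varepsilon)$. Assume that $1/\varepsilon$ is an integer, sufficiently large in terms of $d$, and that $\bar\rho$ is an integer. Define

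$$D=\lceil e^{\varepsilon^{-d}}\rceil,\quad\Lambda=\frac{D^d}{\varepsilon},\quad M=\frac{D^d\Lambda^{2d+2}}{\varepsilon},\quad L=(1+\Lambda)^M,\quad K=4\Lambda^2LM^5.$$

Put $\xi=D^d/M$ and $\Delta=\{i/M: i\in\mathbb Z,\ M\le i\le DM\}$.

A *grid set* is a set of jobs with integer weights, ratios in $\Delta$, and total weight at most $K$. Up to renaming jobs, there are finitely many grid sets.

For fixed $\mu$, the variables of the program are $\lambda$ and, for every grid set, a distribution over its orders and nonnegative surcharges. The surcharges are fixed to zero if $\mathcal P$ is the class of sequencing policies. The resulting costs $\hat c_j(S)$ are linear in these variables. We minimize $\lambda$ subject to three conditions:

- jobs of the same type in a grid set have the same cost;
- inequality (2) holds for $\hat c$ whenever $A\cup B$ is a grid set;
- for every grid set $S$ and every $j\in S$,

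$$\hat c_j(S)\le2^{d+2}\bar\rho\,D^d\,w_j\,w(S)^d.\tag{4}$$

Let $\lambda(\mu)$ be the optimum. Let $\rho_\varepsilon$ be the minimum of $\lambda(\mu)/(1-\mu)$ over $\mu\in\{0,\varepsilon,\dots,1-\varepsilon\}$.

**Lemma 5.** $\rho_\varepsilon\le\rho^*+O(\varepsilon)$.

*Proof.* Take a policy in $\mathcal P$ with ratio $\rho\le\min\{\rho^*+\varepsilon,\bar\rho\}$. By Theorem 1, it is $(\lambda,\mu)$-smooth with $\lambda/(1-\mu)=\rho$. Since $\lambda\ge1$, we have $1-\mu\ge1/\bar\rho$. Rounding $\mu$ up to a multiple of $\varepsilon$ therefore preserves (2) and increases the quotient by $O(\varepsilon)$.

To check (4), apply (2) with $A=S\setminus\{j\}$ and with $B$ consisting of $n=\lceil w(S)/w_j\rceil$ new copies of $j$. Then $w(B)\le2w(S)$ and $c(A)\le\bar\rho\,\mathrm{opt}(A)$, so

$$n\,c_j(S)\le\bar\rho\,(2^{d+1}+1)D^dw(S)^{d+1}.$$

This implies (4). ∎

From now on, fix a solution $(\hat c,\lambda,\mu)$ attaining $\rho_\varepsilon$. Both $\lambda$ and $1/(1-\mu)$ are $O(1)$. We construct a $(\lambda+O(\varepsilon),\mu+O(\varepsilon))$-smooth policy in $\mathcal P$. Until Section 4.6, all Smith ratios lie in $[1,D]$.

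### 4.3 Transferring an order

Say that $S$ is *$Z$-close* to $S'$ if both have total weight at most $2Z$ and they have partitions $(S_g)$ and $(S'_g)$, with empty parts allowed, such that:

1. ratios in $S_g\cup S'_g$ differ by at most $1/M$;
2. $\sum_g|w(S_g)-w(S'_g)|\le4Z/M$;
3. for each $g$, either both parts are singletons, or all their jobs have weight at most $Z/M^2$;
4. $S'_g$ is nonempty whenever $S_g$ is nonempty.

Given an order of $S'$, each $j\in S_g$ independently picks a *proxy* $\varphi(j)\in S'_g$, with probability proportional to weight. We order $S$ by the positions of the proxies and break ties at random. Write $C_j$ and $C'_k$ for the completion times in $S$ and $S'$.

**Lemma 6.** *If $S$ is $Z$-close to $S'$, then $\big|\mathbb E[C_j^d]-\mathbb E[(C'_{\varphi(j)})^d]\big|=O(\xi Z^d)$ for every $j\in S$. Moreover, $\mathrm{opt}(S)\le\mathrm{opt}(S')+O(\xi Z^{d+1})$.*

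*Proof.* For a prefix $P$ of the order of $S'$, let $Y_P$ be the total processing time of the jobs with a proxy in $P$. Its mean is

$$\sum_{g:\,S'_g\neq\emptyset}p(S_g)\,\frac{w(P\cap S'_g)}{w(S'_g)},$$

which is $p(P)\pm O(DZ/M)$ by conditions 1 and 2. Singleton parts contribute no variance. By condition 3, the variance is thus at most $(DZ/M^2)(2DZ)$. Hence $\mathbb E|Y_P-p(P)|=O(DZ/M)$.

Condition on $\varphi(j)=k$. This resamples at most one term of $Y_P$, of size at most $DZ/M^2$, so the last estimate still holds for every prefix. Let $P$ be the prefix ending at $k$. If the two parts containing $j$ and $k$ are singletons, then $C_j=Y_P$. Otherwise $Y_{P\setminus\{k\}}\le C_j\le Y_P$ and $p_k\le DZ/M^2$. In both cases $\mathbb E|C_j-C'_k|=O(DZ/M)$. All completion times are at most $2DZ$, which gives the first claim.

For the second claim, transfer an optimal order of $S'$. We have

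$$\sum_{j\in S}w_j\mathbb E[(C'_{\varphi(j)})^d]=\sum_{g:\,S'_g\neq\emptyset}\frac{w(S_g)}{w(S'_g)}\sum_{k\in S'_g}w_k(C'_k)^d\le\mathrm{opt}(S')+(2DZ)^d\,\frac{4Z}M.$$

Now apply the first claim. ∎

### 4.4 A fixed unit of weight

Fix a unit $h>0$. Call a job *small* if its weight is at most $Mh$, and *large* otherwise. The *class* of job $j$ is $\lceil M\delta_j\rceil/M\in\Delta$. Let $z_\delta(S)$ be the total weight of the small jobs of class $\delta$ in $S$. A *unit job* is a job of weight $h$.

Draw $n_\delta$ uniformly from $\{1,\dots,M^2\}$, independently for each $\delta\in\Delta$. The rounded set $\hat S$ contains:

- for each large $j\in S$, a job $\hat\jmath$ of weight $h\lceil w_j/h\rceil$ whose ratio is the class of $j$;
- for each $\delta\in\Delta$, exactly $n_\delta+\lceil z_\delta(S)/h\rceil$ unit jobs of ratio $\delta$.

Pair each large job with its rounded copy, and pair the small jobs of each class with the unit jobs of that class. Suppose that

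$$M^5h\le Z\le Kh/2\tag{5}$$

and $w(S)\le Z$. Rounding the large jobs adds weight at most $Z/M$. The unit jobs exceed the small jobs in weight by at most $|\Delta|(M^2+1)h\le2Z/M$. Hence $S$ is $Z$-close to $\hat S$. Dividing all weights and processing times by $h$ turns $\hat S$ into a grid set.

The policy $c^h$ is defined on all sets of weight at most $Kh/2$. It draws an order of $\hat S$ from the rescaled solution $\hat c$ and transfers it to $S$. Each job inherits the surcharge of its proxy.

For every $Z\ge w(S)$ satisfying (5), Lemma 6 gives

$$\frac{c^h_j(S)}{w_j}=\mathbb E\left[\frac{\hat c_{\varphi(j)}(\hat S)}{w_{\varphi(j)}}\right]\pm O(\xi Z^d).\tag{6}$$

By (4), the quotient inside the expectation is $O(D^dZ^d)$. Together with condition 2 of closeness, this gives

$$c^h_j(S)=O(D^dw_jZ^d),\qquad c^h(S)\ge\mathbb E[\hat c(\hat S)]-O(\xi Z^{d+1}).\tag{7}$$

**Lemma 7.** *If (5) holds and $w(A)+w(B)\le Z$, then*

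$$\mathrm{dev}^h(A,B)\le\lambda\,\mathrm{opt}(B)+\mu\,c^h(A)+O(\xi Z^{d+1}).$$

*Proof.* Let $\tilde B$ contain $\hat\jmath$ for each large $j\in B$. If $j$ also lies in $A$, this is the same job as in $\hat A$. For each $\delta$, add to $\tilde B$ exactly $\lceil z_\delta(B)/h\rceil$ new unit jobs of ratio $\delta$.

The set $\hat A\cup\tilde B$ has weight at most $2Z\le Kh$. So for every outcome of the $n_\delta$, the program guarantees

$$\sum_{k\in\tilde B}\hat c_k(\hat A\cup\{k\})\le\lambda\,\mathrm{opt}(\tilde B)+\mu\,\hat c(\hat A).\tag{8}$$

If $j\in B$ is large, the rounding of $A\cup\{j\}$ is $\hat A\cup\{\hat\jmath\}$. Since $w_j\le w_{\hat\jmath}$, equation (6) gives

$$c^h_j(A\cup\{j\})\le\mathbb E[\hat c_{\hat\jmath}(\hat A\cup\{\hat\jmath\})]+O(\xi w_jZ^d).$$

Now let $j\in B$ be small, of class $\delta$, and let $k\in\tilde B$ be a unit job of ratio $\delta$. The rounding of $A\cup\{j\}$ differs from $\hat A\cup\{k\}$ only in the number of unit jobs of ratio $\delta$. The difference is a constant of absolute value at most $M$. Since $n_\delta$ is uniform on $M^2$ consecutive values, the two random multisets of types have total variation distance at most $1/M$. Unit jobs of equal ratio have equal costs, so (4) and (6) give

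$$c^h_j(A\cup\{j\})\le\frac{w_j}h\,\mathbb E[\hat c_k(\hat A\cup\{k\})]+O(\xi w_jZ^d).$$

Summing over $B$ bounds $\mathrm{dev}^h(A,B)$ by the expected left side of (8), plus $O(\xi Z^{d+1})$. On the right side of (8), the set $\tilde B$ is $Z$-close to $B$. Apply Lemma 6 to $\mathrm{opt}(\tilde B)$ and (7) to $\mathbb E[\hat c(\hat A)]$. ∎

### 4.5 Arbitrary weights

Draw $u$ uniformly from $[0,1)$. For nonempty $S$, let $h(S)$ be the largest number $L^{u+z}$, with $z\in\mathbb Z$, that is at most $w(S)/M^5$. The policy $c^\circ$ runs $c^{h(S)}$ on $S$. The value $Z=w(S)$ satisfies (5). So by (7), for every $u$,

$$c_j^{h(S)}(S)=O\big(D^dw_jw(S)^d\big).\tag{9}$$

**Lemma 8.** *On jobs with ratios in $[1,D]$, the policy $c^\circ$ is $(\lambda+O(\varepsilon),\mu+O(\varepsilon))$-smooth.*

*Proof.* Let $W=w(A)$. Call $j\in B$ *heavy* if $w_j>\Lambda W$, and let $B_0$ be the set of the other jobs of $B$. By superadditivity of $\mathrm{opt}$, we can treat $B_0$ and each heavy job separately. Only $B_0$ will be charged to $c^\circ(A)$.

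*A heavy job $j$.* Such a job is not in $A$. Put $h=h(A\cup\{j\})$ and $Z=W+w_j\le2w_j$. By (7),

$$c^h(A)=O(D^dWZ^d)=O(\varepsilon w_j^{d+1}).$$

Apply Lemma 7 to $(A,\{j\})$, and use $w_j\le p_j$ and $\xi\le\varepsilon$. This gives $c^h_j(A\cup\{j\})\le(\lambda+O(\varepsilon))\,w_jp_j^d$.

*The set $B_0$, when $w(B_0)>\Lambda^2W$.* For $j\in B_0$ we have $w(A\cup\{j\})\le2\Lambda W\le2w(B_0)/\Lambda$. By (9) and (1),

$$\mathrm{dev}^\circ(A,B_0)=O\big(D^d\Lambda^{-d}w(B_0)^{d+1}\big)=O(\varepsilon)\,\mathrm{opt}(B_0).$$

*The set $B_0$, when $0<w(B_0)\le\Lambda^2W$.* Put $h=h(A)$ and $Z=2\Lambda^2W$. Since $M^5h\le W<LM^5h$, condition (5) holds. For each $j\in B_0$,

$$\Pr[h(A\cup\{j\})\ne h]\le\log_L(1+\Lambda)=1/M.$$

By (9), these events contribute $O(\xi Z^{d+1})$ in total to $\mathrm{dev}^\circ(A,B_0)$. Averaging Lemma 7 over $u$ now gives

$$\mathrm{dev}^\circ(A,B_0)\le\lambda\,\mathrm{opt}(B_0)+\mu\,c^\circ(A)+O(\xi Z^{d+1}).$$

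By the choice of $M$, we have $\xi Z^{d+1}=O(\varepsilon W^{d+1})$. By (1), this is $O(\varepsilon)\,c^\circ(A)$. ∎

### 4.6 Arbitrary Smith ratios

*Proof of Theorem 4.* Draw $v$ uniformly from $[0,1)$, and put $b_z=D^{v+z}$ for $z\in\mathbb Z$. Split $S$ into blocks $S_z=\{j\in S:b_z\le\delta_j<b_{z+1}\}$. Apply $c^\circ$ to each block, measuring time in units of $b_z$. Concatenate the resulting orders by increasing $z$, and keep the surcharges.

This policy is anonymous. It is scale-invariant because the laws of the two random grids are invariant under multiplication. It uses surcharges only if $\hat c$ does, so it lies in $\mathcal P$.

Concatenation only postpones jobs, so $c(A)\ge\mathbb E_v\sum_zc^\circ(A_z)$. A job of block $z$ that joins $A$ waits at most $X_A(b_z)$ for the earlier blocks. By convexity,

$$(x+y)^d\le(1+\varepsilon)^{d-1}x^d+(1+1/\varepsilon)^{d-1}y^d.$$

Therefore

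$$\mathrm{dev}(A,B)\le(1+\varepsilon)^{d-1}\,\mathbb E_v\sum_z\mathrm{dev}^\circ(A_z,B_z)+(2/\varepsilon)^{d-1}\,\mathbb E_v\sum_zW_B(b_z)X_A(b_z)^d.$$

By Lemma 8 and superadditivity, the first term is at most $(\lambda+O(\varepsilon))\,\mathrm{opt}(B)+(\mu+O(\varepsilon))\,c(A)$. The last expectation equals $I(A,B)/\ln D\le\varepsilon^dI(A,B)$. By Lemma 2, the second term is thus $O(\varepsilon)(\mathrm{opt}(B)+c(A))$.

So the policy is $(\lambda+O(\varepsilon),\mu+O(\varepsilon))$-smooth. By Theorem 1, its coordination ratio $\rho$ is at most $\rho_\varepsilon+O(\varepsilon)$. With Lemma 5 we get

$$\rho^*\le\rho\le\rho_\varepsilon+O(\varepsilon)\le\rho^*+O(\varepsilon).$$

The programs are finite and have rational data, so $\rho_\varepsilon$ and $\hat c$ can be computed. Running the policy takes one table lookup per nonempty block, one proxy choice per job, and sorting. ∎

## 5 Explicit bounds for weighted completion time

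In this section $d=1$. We use the identity from [CCG+11]

$$\mathrm{opt}(S)=\tfrac12\int_0^\infty W_S^2+\tfrac12\sum_{j\in S}w_jp_j.\tag{10}$$

### 5.1 Lower bounds

**Theorem 9.** *Every policy has coordination ratio at least $49/30$. Every sequencing policy has coordination ratio at least $(1+\sqrt{33})/4$.*

*Proof.* By Theorem 1, it suffices to bound $\lambda/(1-\mu)$ for a $(\lambda,\mu)$-smooth policy. Put $\kappa=\lambda\mu$.

Consider jobs of type $(1,1)$. A lone job costs at most $\lambda$, and it costs exactly $1$ under a sequencing policy. Each of two such jobs costs at least $3/2$. Apply (2) to two distinct singletons. This gives $\lambda+\kappa\ge3/2$ in general, and $\lambda+\mu\ge3/2$ for sequencing policies. Also $\mu>0$, since the cost of joining $n$ such jobs is unbounded in $n$.

We next show $\kappa\ge1/3$. Let all weights be $1$, and let $\nu$ be a finitely supported measure on processing times. Let $A$ and $B$ be independent Poisson processes with intensities $N\,d\nu$ and $N\mu(1+p)\,d\nu$. For a Poisson variable $Y$ with mean $m$, we have $\mathbb E[Yf(Y)]=m\,\mathbb E[f(Y+1)]$. Applying this to each type gives

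$$\mathbb E[\mathrm{dev}(A,B)]=\mu\,\mathbb E\sum_{k\in A}(1+p_k)\,c_k(A).$$

Hence (2) implies $\mu\,\mathbb E\sum_{k\in A}p_kc_k(A)\le\lambda\,\mathbb E[\mathrm{opt}(B)]$. Every order satisfies $\sum_kp_kC_k\ge p(A)^2/2$. Use (10), divide by $N^2$ and let $N\to\infty$ to obtain

$$\Big(\int p\,d\nu\Big)^2\le\kappa\int_0^\infty\Big(\int_{p\ge t}(1+p)\,d\nu\Big)^2dt.$$

Let $\nu$ approximate the density $2(1+p)^{-4}$ by truncation and discretization. The left side tends to $1/9$ and the right side to $\kappa/3$. So $\kappa\ge1/3$.

The ratio equals $\lambda^2/(\lambda-\kappa)\ge4\kappa$, so we may assume $\kappa\le1/2$. Then $\lambda\ge3/2-\kappa\ge2\kappa$, and in this range the ratio increases with $\lambda$. It is thus at least $(3/2-\kappa)^2/(3/2-2\kappa)$. This expression increases with $\kappa$ and equals $49/30$ at $\kappa=1/3$.

For sequencing policies, the ratio is at least

$$\max\Big\{\frac{3/2-\mu}{1-\mu},\ \frac1{3\mu(1-\mu)}\Big\}.$$

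The first term increases with $\mu$, and the second decreases on $(0,1/2]$. They meet at $\mu=(9-\sqrt{33})/12$, with value $(1+\sqrt{33})/4$. ∎

### 5.2 Upper bounds

For a given $\lambda$, define the price function

$$\psi(u,w)=\frac\lambda2w^2+uw+\frac{\max\{\lambda w-u,0\}^2}{2\lambda}\qquad(u,w\ge0).$$

The first two terms correspond to a vector fitting as in [Kas25], and the third allows large jobs to be charged more. The function increases with $u$. For $u\le\lambda w$ it equals $\lambda w^2+u^2/(2\lambda)$.

If weights $w_i$ have sum $W$, then $\sum_i\max\{\lambda w_i-u,0\}^2\le(\lambda W-u)^2$. Hence

$$\sum_i\psi(u,w_i)\le\frac\lambda2\Big(W^2+\sum_iw_i^2\Big)+\frac{u^2}{2\lambda}.\tag{11}$$

**Theorem 10.** *There is a policy with coordination ratio at most $441/215<2.052$.*

*Proof.* Let each job draw a key uniformly from $[0,\delta_j]$, and process the jobs by increasing key. Job $k$ precedes job $j$ with probability $\delta_j/(2\delta_k)$ if $\delta_j\le\delta_k$, and with probability $1-\delta_k/(2\delta_j)$ otherwise. Thus

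$$w_j\mathbb E[C_j]=\int_0^{\delta_j}\big(w_j^2+w_jU_{S\setminus\{j\}}(t)\big)dt,\qquad U_S(t):=\sum_{k\in S}\frac{w_k}2\min\Big\{1,\frac{\delta_k^2}{t^2}\Big\}.$$

Set $\lambda=7/5$. We claim that $\psi(\frac43U,w)\ge w^2+Uw$. If $\frac43U\ge\lambda w$, the difference is $w(U/3-3w/10)\ge0$. Otherwise it is $\frac25w^2+\frac{40}{63}U^2-Uw$, which is nonnegative because $4\cdot\frac25\cdot\frac{40}{63}>1$. So we can add surcharges to obtain

$$c_j(S)=\int_0^{\delta_j}\psi\big(\tfrac43U_{S\setminus\{j\}}(t),w_j\big)\,dt.$$

Apply (11) for each $t$ to the jobs of $B$ with ratio at least $t$. With (10), this gives

$$\mathrm{dev}(A,B)\le\lambda\,\mathrm{opt}(B)+\tfrac{40}{63}\int_0^\infty U_A^2.$$

Almost everywhere, $tU_A'=W_A-2U_A$. Multiplying by $U_A$ and integrating by parts gives $\int U_AW_A=\frac32\int U_A^2$. For $j\in A$ and $t\le\delta_j$, we have $U_{A\setminus\{j\}}=U_A-w_j/2$. Since $\psi(u,w)\ge\lambda w^2/2+uw$ and $\lambda\ge4/3$,

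$$c(A)\ge\tfrac43\int_0^\infty U_AW_A=2\int_0^\infty U_A^2.$$

The policy is therefore $(7/5,20/63)$-smooth. ∎

**Theorem 11.** *Suppose that on each resource all jobs have the same Smith ratio. Then some sequencing policy has coordination ratio at most $26/15$, and none has ratio below $5/3$.*

*Proof.* Scale time so that $p_j=w_j$. Every order of $S$ then costs $\mathrm{opt}(S)=\big(w(S)^2+\sum_jw_j^2\big)/2$. Set $\lambda=13/10$ and $\mu=1/4$, and define

$$u_A=\sqrt{2\lambda\mu\,\mathrm{opt}(A)},\qquad f_j(S)=\psi(u_{S\setminus\{j\}},w_j).$$

We claim that for every $S$,

$$\sum_{j\in S}f_j(S)\ge\mathrm{opt}(S).\tag{12}$$

Normalize $w(S)=1$, and let $q=\sum_jw_j^2$ and $r=\sqrt{1+q}$. Then $\mathrm{opt}(S)=r^2/2$. If $q\ge5/8$, the claim follows from $\psi(u,w)\ge\lambda w^2$. So assume $1\le r\le1.275$.

We have $u_{S\setminus\{j\}}=u(w_j)$, where $u(w)=\sqrt{\lambda\mu(r^2-2w)}$. Let $F(w)=\psi(u(w),w)/w$, and put $b=7/40$ and $a=(13r^2+7)/40$. Since $a+bq=r^2/2$, it suffices to show $F(w)\ge a+bw$.

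If $\lambda w\ge u(w)$, then

$$F(w)-bw=\frac{9w}8+\frac{r^2}{8w}-\frac14\ge\frac{3r-1}4=a+\frac{(r-1)(17-13r)}{40}\ge a.$$

The remaining values of $w$ form an interval starting at $0$, on which $F(w)=\lambda w/2+u(w)$ is concave. Its right endpoint has just been handled. At $0$ we have $u(0)\ge0.57r\ge a$, where the last inequality holds at $r=1$ and $r=1.275$ and hence in between. This proves (12).

We now use Queyranne's theorem [Que93]. A vector $(x_j)$ dominates the expected completion times of some random order if and only if, for every $T\subseteq S$,

$$\sum_{j\in T}p_jx_j\ge\tfrac12\Big(p(T)^2+\sum_{j\in T}p_j^2\Big).$$

For $j\in T\subseteq S$ we have $f_j(S)\ge f_j(T)$. So (12) verifies this condition for $x_j=f_j(S)/w_j$. Hence there is a sequencing policy with $c_j(S)\le f_j(S)$. We choose one random order for each scaling class and symmetrize it over equal jobs. By (11),

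$$\mathrm{dev}(A,B)\le\lambda\,\mathrm{opt}(B)+\frac{u_A^2}{2\lambda}=\lambda\,\mathrm{opt}(B)+\mu\,c(A).$$

This gives the ratio $26/15$.

For the lower bound, which is the one given for *Rand* in [CCG+11], use jobs of type $(1,1)$. Take two disjoint pairs with $(|A|,|B|)=(1,1)$ and $(2,1)$, and multipliers $2$ and $1$. They satisfy (3) for every $\rho<5/3$. The game constructed in Theorem 1 then has uniform ratios on every machine. ∎

## 6 Smith's Rule on related machines

In $Q||\sum w_jC_j$, each job has a size and may use every machine. Its processing time is its size divided by the speed of the machine.

**Theorem 12.** *The pure price of anarchy of Smith's Rule for $Q||\sum w_jC_j$ is $4$.*

*Proof.* The upper bound is in [CCG+11]. For the lower bound, we use widely separated speeds to imitate nested machine restrictions of the kind used in [ANR95].

Fix $n$, put $t_g=g^{-1/2}$, and let $N\to\infty$. For $g=1,\dots,n$, group $g$ consists of $N^{2g}$ machines of speed $N^{-2g}$. Each group thus has total speed $1$. There are $\lfloor t_gN^{2g+1}\rfloor$ jobs of kind $g$, each of size $N^{-2g-1}$ and weight $(1+g/N)N^{-2g-1}$.

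On every machine, Smith's Rule orders the kinds as $n,n-1,\dots,1$. Ties are broken in a fixed order, or removed by perturbing the weights. Insert the jobs in this order, each on a machine where it finishes earliest. Later jobs never delay earlier ones, so the result is a pure equilibrium.

A job of kind $g$ takes time at most $1/N$ in groups $1,\dots,g$, and at least $N$ in the other groups. The speed-weighted average finishing time in groups $1,\dots,g$ is bounded independently of $N$. So for large $N$, jobs of kind $g$ use only these groups. By induction over the insertions, the finishing times in these groups stay within $1/N$ of each other while kind $g$ is inserted. Kind $g$ therefore raises their common level by $t_g/g+o(1)$. Group $g$ ends at level $h_g+o(1)$, where

$$h_g=\sum_{k=g}^nk^{-3/2}\ge2\big(g^{-1/2}-n^{-1/2}\big).$$

A machine of speed $s$ that finishes at time $h$ contributes $s\,(h^2/2+o(1))$. The equilibrium thus costs $\frac12\sum_gh_g^2+o(1)$. Spreading each kind $g$ evenly over group $g$ costs $\frac12\sum_gt_g^2+o(1)$.

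With $H_n=\sum_{g\le n}1/g$, we have $\sum_gt_g^2=H_n$ and $\sum_gh_g^2\ge4H_n-16$. The ratio tends to at least $4$ as $n\to\infty$. ∎

## 7 Concluding remarks

We have reduced the design of an optimal coordination mechanism for $\sum w_jC_j^d$ to finite linear programs, for every degree $d$. Three questions remain open.

1. What is the numerical value of $\rho^*$ for $d=1$, and does a simple rule attain it?
2. Our policies have mixed equilibria, and their guarantee applies to no-regret play, but we have not shown that they have pure equilibria. What is the best ratio among policies with a potential function?
3. Theorem 1 uses anonymity and scale invariance. Can a policy that gives up one of these properties do strictly better?

## References

- [ACH14] F. Abed, J. Correa, C.-C. Huang. Optimal coordination mechanisms for multi-job scheduling games. ESA 2014.
- [ANR95] Y. Azar, J. Naor, R. Rom. The competitiveness of on-line assignments. *J. Algorithms*, 1995.
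- [BGR14] K. Bhawalkar, M. Gairing, T. Roughgarden. Weighted congestion games: the price of anarchy, universal worst-case examples, and tightness. *ACM TEAC*, 2014.
- [BIKM14] S. Bhattacharya, S. Im, J. Kulkarni, K. Munagala. Coordination mechanisms from (almost) all scheduling policies. ITCS 2014.
- [BRS24] A. Berger, A. Rouhani, M. Schröder. An improved bound for the price of anarchy for related machine scheduling. arXiv:2401.05740.
- [BV22] V. Bilò, C. Vinci. The impact of selfish behavior in load balancing games. arXiv:2202.12173.
- [CCG+11] R. Cole, J. Correa, V. Gkatzelis, V. Mirrokni, N. Olver. Inner product spaces for MinSum coordination mechanisms. STOC 2011.
- [CDT12] J. Cohen, C. Dürr, N. K. Thang. Smooth inequalities and equilibrium inefficiency in scheduling games. arXiv:1202.4302.
- [CFK+11] I. Caragiannis, M. Flammini, C. Kaklamanis, P. Kanellopoulos, L. Moscardelli. Tight bounds for selfish and greedy load balancing. *Algorithmica*, 2011.
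- [CGV17] I. Caragiannis, V. Gkatzelis, C. Vinci. Coordination mechanisms, cost-sharing, and approximation algorithms for scheduling. WINE 2017.
- [CKN04] G. Christodoulou, E. Koutsoupias, A. Nanavati. Coordination mechanisms. ICALP 2004.
- [CPM19] R. Chandan, D. Paccagnan, J. Marden. When smoothness is not enough: toward exact quantification and optimization of the price of anarchy. arXiv:1911.07823.
- [CQ12] J. Correa, M. Queyranne. Efficiency of equilibria in restricted uniform machine scheduling with total weighted completion time as social cost. *Naval Research Logistics*, 2012.
- [GMMW13] E. Günther, O. Maurer, N. Megow, A. Wiese. A new approach to online scheduling: approximating the optimal competitive ratio. SODA 2013.
- [HLP52] G. Hardy, J. Littlewood, G. Pólya. *Inequalities*. Cambridge University Press, 1952.
- [HM85] D. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM*, 1985.
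- [HU19] R. Hoeksma, M. Uetz. The price of anarchy for utilitarian scheduling games on related machines. *Discrete Optimization*, 2019.
- [Kas25] D. Kashaev. Selfish, local and online scheduling via vector fitting. arXiv:2505.10082.
- [PCFM21] D. Paccagnan, R. Chandan, B. Ferguson, J. Marden. Optimal taxes in atomic congestion games. *ACM TEAC*, 2021.
- [Que93] M. Queyranne. Structure of a simple scheduling polyhedron. *Mathematical Programming*, 1993.
- [Rou15] T. Roughgarden. Intrinsic robustness of the price of anarchy. *J. ACM*, 2015.
- [SW00] M. Skutella, G. Woeginger. A PTAS for minimizing the total weighted completion time on identical parallel machines. *Mathematics of Operations Research*, 2000.
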